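\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[right=3cm,left=3cm,top=2.2cm,bottom=2.2cm]{geometry}

\newcommand{\pn}{{\mathbb P^n}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\cals}{{\mathcal S}}
\newcommand{\calk}{{\mathcal K}}
\newcommand{\calt}{{\mathcal T}}
\newcommand{\Ts}{{\mathcal T}_\sigma}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cork}{cork}

\newtheorem{mthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Stability of logarithmic sheaves for webs of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Logarithmic sheaves. Slope stability. Webs of quadrics. Matrices of bounded rank.}
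\subjclass[2020]{14J60; 14M10; 32S65}

\begin{document}

\begin{abstract}
We decide the slope stability of the logarithmic tangent sheaf of any $k$ algebraically independent quadrics in $\pn$ when $2(n+1)>k^2$, apart from three pairs $(k,n)$. The answer is read off from the coranks of the linear subsystems, up to one explicit family which occurs for $n+1=\binom{k+1}2$. This extends the theorem of Faenzi, Jardim and Vall\`es on pencils. We also construct counterexamples for every remaining pair $(k,n)$, so the range of validity of the corank criterion is determined exactly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\kappa$ be an algebraically closed field of characteristic zero, $V$ a vector space of dimension $n+1$, and $\pn$ the space of lines in $V$. A \emph{$k$-web of quadrics} is a sequence $\sigma=(f_1,\dots,f_k)$ of algebraically independent quadratic forms on $V$. Its \emph{logarithmic tangent sheaf}, introduced in \cite{FJV}, is the kernel of the Jacobian matrix:
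\[
\Ts=\ker\big(\nabla\sigma\colon\calo_\pn^{\oplus(n+1)}\longrightarrow\calo_\pn(1)^{\oplus k}\big).
\]
It is reflexive of rank $n+1-k$, and we assume $k<n$ so that it is not a line bundle. We have $c_1(\Ts)=d-k$, where $d$ is the degree of the \emph{singular divisor}, that is, of the common factor of the maximal minors of $\nabla\sigma$. The web is \emph{compressible} if it can be written in fewer than $n+1$ variables. Stability always refers to the slope $\mu=c_1/\rk$, and unstable means not semistable.

Faenzi, Jardim and Vall\`es settled the stability of $\Ts$ for $k=2$ in \cite[Theorem 1]{FJV}. In the main case, that of an incompressible pencil without singular divisor, $\Ts$ is stable exactly when every member has corank less than $(n+1)/2$. Their proof rests on the Kronecker--Weierstrass normal form, which has no counterpart for $k\ge3$. Pairs of surfaces and $2\times4$ matrices have since been studied in \cite{Mo,JMN}, and stability for a single hypersurface is the subject of \cite{FM}. For kernels of matrices of linear forms, stability is understood for bundles of rank $n$ \cite{BS} and for bundles given by a general matrix \cite{CHS}. Neither result covers the degenerate matrices met here.

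To state a criterion for all $k$, let $W$ be the span of $\sigma$. For a subspace $U\subset W$, let $K_U\subset V$ be the common kernel of the quadrics of $U$, and put
\[
\cork U=\dim K_U,\qquad \rk U=n+1-\cork U.
\]
Thus $\rk U$ is the number of variables needed to write $U$, and $\rk U\ge\dim U$ by algebraic independence. Since $\rk(U+U')+\rk(U\cap U')\le\rk U+\rk U'$, there is a largest subspace $U_0\subset W$ with $\rk U_0=\dim U_0$. We set
\[
l=\dim U_0,\qquad r_0=\max\Big\{\frac{\cork U}{k-\dim U}\ \Big|\ U_0\subsetneq U\subsetneq W\Big\},
\]
with $r_0=0$ if there is no such $U$. A web without singular divisor has $l=0$. For a pencil with $l=0$, the number $r_0$ is the maximal corank of a member.

We call $\sigma$ \emph{alternating} if $n+1=\binom{k+1}2$ and, for a suitable basis of $W$ and suitable coordinates $x_1,\dots,x_k$, $y_{ij}=-y_{ji}$ $(1\le i<j\le k)$,
\[
f_i=\sum_jy_{ij}x_j+g_i(x)\quad(i<k),\qquad f_k=\varepsilon\sum_jy_{kj}x_j+g_k(x),\qquad\varepsilon\in\{0,1\}.
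\]
Our main result is proved in Section \ref{sec:stability}.

\begin{mthm}\label{main}
Let $\sigma$ be a $k$-web of quadrics in $\pn$. Assume that $2(n+1)>k^2$ and that $(k,n)$ is not one of $(3,4)$, $(3,5)$, $(4,8)$.
\begin{enumerate}[label=\arabic*.]
\item The conditions $l=k$, $c_1(\Ts)=0$ and $\Ts\simeq\calo_\pn^{\oplus(n+1-k)}$ are equivalent.
\item If $l<k$ and $\sigma$ is compressible, then $\Ts$ is unstable.
\item Suppose that $l<k$ and $\sigma$ is incompressible.
\begin{enumerate}[label=\roman*)]
\item If $(k-l)r_0<n+1-l$, then $\Ts$ is stable, unless $l=0$ and $\sigma$ is alternating, in which case it is strictly semistable.
\item If $(k-l)r_0=n+1-l$, then $\Ts$ is strictly semistable.
\item If $(k-l)r_0>n+1-l$, then $\Ts$ is unstable. Its maximal destabilizing subsheaf has slope $1/(1-r_0)$ and equals $\Ts\cap(K_U\otimes\calo_\pn)$ for some $U\subset W$.
\end{enumerate}
In cases i) and ii) the singular divisor has degree $l$.
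\end{enumerate}
\end{mthm}

For $k=2$ the hypothesis holds for every $n\ge3$, and we find the criterion of \cite{FJV}. For an incompressible net without singular divisor and $n\ge6$, the sheaf $\Ts$ is stable if and only if each quadric of the net involves more than one third of the variables and each pencil more than two thirds.

When $l=0$, the inequality $kr_0<n+1$ expresses the stability of the Kronecker module given by $\nabla\sigma$. A link between the two notions of stability was found by Dr\'ezet \cite{Dr} for certain sheaves on the plane, and one might hope that here they agree for all $k$ and $n$. In Section \ref{sec:examples} we show that none of the restrictions in Theorem \ref{main} can be removed.

\begin{mthm}\label{sharp}
For $1\le k<n$ the following are equivalent.
\begin{enumerate}[label=\roman*)]
\item The sheaf $\Ts$ is stable for every incompressible $k$-web of quadrics in $\pn$ without singular divisor such that $kr_0<n+1$.
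\item We have $2(n+1)>k^2$, $n+1\ne\binom{k+1}2$ and $(k,n)\ne(3,4),(4,8)$.
\end{enumerate}
If $2(n+1)<k^2$, or if $(k,n)$ is $(3,4)$ or $(4,8)$, there is a web as in i) for which $\Ts$ is unstable.
\end{mthm}

Our method is modelled on the theory of primitive spaces of matrices of bounded rank, due to Atkinson and Lloyd \cite{AL,At} and expressed in terms of sheaves by Eisenbud and Harris \cite{EH}. Atkinson proved that a primitive space of rank $r$ has at most $\binom{r+1}2$ columns, and that it comes from alternating forms when it has more than $\binom r2+1$; see also \cite{dSP}. In Sections \ref{sec:basic} and \ref{sec:primitive} we prove analogues for an arbitrary subsheaf of the kernel of a matrix of linear forms, with $-c_1$ in the role of $r$. The symmetry of the Hessian matrices then eliminates all primitive destabilizing subsheaves, except those of alternating webs.

We do not obtain a numerical criterion outside the range of Theorem \ref{main}. Section \ref{sec:degree} gives a weaker substitute, valid for forms of any degree: when $\sum\deg f_i\le n+1$, semistability can be tested on the logarithmic sheaves of longer sequences.

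\section{Basic material on matrices of linear forms}\label{sec:basic}

We write $\calo=\calo_\pn$, with $n\ge2$, and identify linear subspaces of $\pn$ with subspaces of $V$.

\subsection{Families of subspaces}

A \emph{family} is a rational map from an irreducible variety to a Grassmannian. Its sum is the smallest subspace containing the general member, and its intersection is the largest subspace contained in the general member. We recall two classical facts.

\begin{lemma}\label{incidence}
Suppose that two general members of a family of $r$-dimensional subspaces meet in dimension $r-1$. Then its intersection has dimension $r-1$, or its sum has dimension $r+1$.
\end{lemma}

\begin{proof}
Fix general members $G,G'$. A third general member either contains $G\cap G'$, or is spanned by its intersections with $G$ and $G'$ and so lies in $G+G'$. Both conditions are closed, so one of them holds for the whole family.
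\end{proof}

\begin{lemma}\label{lines}
A rational map $\psi\colon\pn\dashrightarrow\mathbb P^r$ which sends a general line into a line, and whose image is not contained in a line, is given by linear forms.
\end{lemma}

\begin{proof}
Write $\psi$ with coprime forms of degree $a$. Differentiating $\psi(y+tz)\wedge\psi(y)\wedge\psi(z)=0$ at $t=0$ gives $d\psi_y(z)\wedge\psi(y)\wedge\psi(z)=0$. For general $y$ the map $d\psi_y$ is nonzero modulo $\psi(y)$, so $\psi$ followed by the projection from $\psi(y)$ is linear. A general line is mapped with degree $a$ onto a line that misses $\psi(y)$. Hence $a=1$.
\end{proof}

Let $E$ be a vector space and $\cals\subset E\otimes\calo$ a coherent subsheaf. We write $S_x\subset E$ for its fibre at a general point $x$, $\langle\cals\rangle$ for the sum of the $S_x$, and
\[
e(\cals)=-c_1(\cals).
\]
The coprime Pl\"ucker coordinates of $S_x$ have degree at most $e(\cals)$. So $e(\cals)\ge0$, and $e(\cals)\ge1$ if $S_x$ is not constant. For a subspace $E'\subset E$ we abbreviate $\cals\cap(E'\otimes\calo)$ to $\cals\cap E'$. The quotient of $\cals$ by this subsheaf embeds in $(E/E')\otimes\calo$, hence
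\begin{equation}\label{monotone}
e(\cals\cap E')\le e(\cals).
\end{equation}

\subsection{Subsheaves of the kernel}

A \emph{matrix} $\alpha\colon E\otimes\calo\to F\otimes\calo(1)$ is the same as a bilinear map $V\times E\to F$, written $(x,v)\mapsto x\cdot v$. The remarks above, applied to the image of $\alpha(-1)$, show that for general $x$
\begin{equation}\label{kernel}
e(\ker\alpha)\le\dim(x\cdot E),\quad\text{with strict inequality if $x\cdot E$ is not constant.}
\end{equation}
Until the end of Section \ref{sec:primitive} we assume that $\alpha$ is \emph{reduced}, meaning that $V\cdot v=0$ implies $v=0$. We fix a nonzero subsheaf $\cals\subset\ker\alpha$ and, for general $x,y\in V$, we put
\[
p=\rk\cals,\qquad e=e(\cals),\qquad I(x,y)=y\cdot S_x\subset F,\qquad\rho=\dim I(x,y)\ge1.
\]

\begin{lemma}\label{restriction}
We have $\rho\le e$. If $\rho=e$, then the spaces $I(x,y)$ and $\{v\in S_x\mid y\cdot v=0\}$ depend only on the line $L=\langle x,y\rangle$; we call them $I(L)$ and $S(L)$. In this case there is a surjection $\cals|_L\to I(L)\otimes\calo_L(-1)$ whose value at $x$ is $v\mapsto y\cdot v$, up to a scalar.
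\end{lemma}

\begin{proof}
On a general line, $\cals|_L\simeq\bigoplus\calo_L(-a_i)$ with $a_i\ge0$ and $\sum a_i=e$. The space $H^0(\cals|_L)\subset E$ has dimension at least $p-e$, lies in $S_x$, and is killed by every point of $L$. Thus $\rho\le e$.

If equality holds, then $H^0(\cals|_L)$ is the kernel of $y$ on $S_x$. Moreover a complement of the trivial part of $\cals|_L$ is $N\otimes\calo_L(-1)$, where $N$ is an $e$-dimensional space of linear maps $\nu\colon L\to E$ with $z\cdot\nu(z)=0$ for all $z\in L$. So $y\cdot\nu(x)=\det(x,y)\gamma(\nu)$ for a linear map $\gamma\colon N\to F$ independent of $x,y\in L$. This $\gamma$ is an isomorphism onto $I(x,y)$, which proves the remaining claims.
\end{proof}

\begin{lemma}\label{bidegree}
Let $(a,b)$ be the bidegree of the coprime Pl\"ucker coordinates of $I(x,y)$. Then $a\ge b$. If $a=b=1$, these coordinates are alternating in $x,y$.
\end{lemma}

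\begin{proof}
Let $\psi$ be the vector of these coordinates. As $x\cdot S_x=0$, we have $I(x,y+tx)=I(x,y)$. By coprimality $\psi(x,y+tx)=c(t)\psi(x,y)$ for a polynomial $c$ without zeros, so $c=1$. Thus $\psi$ is a highest weight vector for $\mathrm{SL}_2$, and its weight $a-b$ is nonnegative. If $b=1$ we also get $\psi(x,x)=0$.
\end{proof}

\subsection{Tight subspaces}

For a subspace $B\subset F$ set
\[
E_B=\{v\in E\mid V\cdot v\subset B\},\qquad\cals_B=\cals\cap E_B.
\]
The induced matrix from $E/E_B$ to $F/B$ is reduced, and its kernel contains $\cals/\cals_B$.

\begin{definition}
The subspace $B$ is \emph{tight} for $\cals$ if $x\cdot E_B=B$ for general $x$ and $\dim B\le e(\cals_B)$. A subsheaf of $\ker\alpha$ is \emph{primitive} if its only tight subspace is $0$.
\end{definition}

A tight subspace satisfies
\begin{equation}\label{tightrank}
\rk\cals_B\le\dim E_B-\dim B.
\end{equation}

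\begin{lemma}\label{heredity}
If $\cals$ is primitive and $E'\subset E$, then $\cals\cap E'$ and its saturation in $E\otimes\calo$ are primitive. For any $\cals$, if $B$ is a maximal tight subspace, then $\cals/\cals_B$ is primitive.
\end{lemma}

\begin{proof}
Neither intersecting with $E'$ nor saturating increases $e(\cals_B)$, by \eqref{monotone}. This gives the first claim. If $B'/B$ is tight for $\cals/\cals_B$, then $x\cdot E_{B'}$ contains $B$ and maps onto $B'/B$. Since also $e(\cals_{B'})=e(\cals_B)+e(\cals_{B'}/\cals_B)\ge\dim B'$, the subspace $B'$ is tight for $\cals$.
\end{proof}

\begin{lemma}\label{bound}
If $\cals$ is primitive, then $a\ge1$ and
\[
p\le\rho+\binom{e-a+1}2\le\binom{e+1}2,\qquad\dim\langle\cals\rangle\ge p+\rho+1.
\]
\end{lemma}

\begin{proof}
If $a=0$, then $I(x,y)$ is a constant space $B$ by Lemma \ref{bidegree}. We get $\cals_B=\cals$ and $\dim B=\rho\le e$, so $B$ is tight, a contradiction.

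For general $y$, the image of the map $\cals\to F\otimes\calo$, $v\mapsto y\cdot v$, has rank $\rho$ and degree at most $-a$. Its kernel $\cals'$ is primitive by Lemma \ref{heredity}, and $e(\cals')\le e-a$. The bounds on $p$ follow by induction on $e$. Finally, $y\cdot\langle\cals\rangle=\sum_xI(x,y)$ has dimension greater than $\rho$, while $y\cdot S_y=0$.
\end{proof}

\section{Primitive sheaves of large rank}\label{sec:primitive}

The next result says that primitive sheaves close to the bound of Lemma \ref{bound} come from the Koszul complex.

\begin{theorem}\label{structure}
Let $\cals$ be primitive, with no torsion-free quotient of rank one and negative degree. Assume $p>e$, $p>\binom e2$ and $(e,p)\ne(3,4)$. Let $D$ be the dual of the span of $V\cdot\langle\cals\rangle$. Then $\rho=e\ge2$. Moreover, there are a vector space $P$ of dimension $e+2$ containing $D$ with codimension at most one, a linear surjection $\pi\colon V\to P$, and a linear injection $\langle\cals\rangle\to\bigwedge^2P^*$, $v\mapsto\omega_v$, such that
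\begin{equation}\label{omega}
\langle w,y\cdot v\rangle=\omega_v(w,\pi y)\qquad\text{for all }w\in D,\ y\in V,\ v\in\langle\cals\rangle.
\end{equation}
\end{theorem}

The proof occupies this section. Note that $e\ge2$ because $e<p\le\binom{e+1}2$. Also, for general $y$,
\begin{equation}\label{star}
\textstyle\bigcap_xI(x,y)\ \text{ has codimension at least $2$ in }I(x,y).
\end{equation}
Indeed, call this intersection $B$. Its codimension is positive as $a\ge1$. If it were one, the image of $\cals$ in $(F/B)\otimes\calo$ under $y$ would have rank one and nonconstant fibres, hence negative degree.

\subsection{Symmetry of $I$}

Put $B_x=\bigcap_yI(x,y)$ and $C_y=\sum_xI(x,y)=y\cdot\langle\cals\rangle$.

\begin{lemma}\label{step1}
We have $I(x,y)=I(y,x)$. If $\rho<e$, then $B_x$ is constant.
\end{lemma}

\begin{proof}
By Lemma \ref{restriction} we may assume $\rho<e$. If $a\ge2$, Lemma \ref{bound} gives $p\le e-1+\binom{e-1}2=\binom e2$. Hence $a=1$. Two general members of $x\mapsto I(x,y)$ then lie on a line of the Grassmannian, so they meet in dimension $\rho-1$. By Lemma \ref{incidence} and \eqref{star}, $\dim C_y=\rho+1\le e$.

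If $C_y$ were constant it would be tight. So it is not constant, whence $b=1$, and $I$ is symmetric by Lemma \ref{bidegree}. It follows that $I(x,y)=C_x\cap C_y$, and $B_x=\bigcap_yC_y$ is constant.
\end{proof}

\begin{lemma}\label{step2}
We have $\rho=e$ and $\bigcap_LI(L)=0$.
\end{lemma}

\begin{proof}
Fix a general $x$ and set $B=B_x$, $E'=S_x\cap E_B$, $u=\rho-\dim B$ and $u'=e-u$. By \eqref{star} and Lemma \ref{step1}, $u\ge2$. We claim that
\begin{equation}\label{twoparts}
\dim S_x/E'\le\binom{u+1}2,\qquad\dim E'\le\binom{u'+1}2.
\end{equation}

The matrix from $S_x/E'$ to $F/B$ is reduced of generic rank $u$, and its images $I(x,y)/B$ have zero intersection. So its kernel $\calk$ is primitive, and $e(\calk)\le u-1$ by \eqref{kernel}. Lemma \ref{bound} gives $\dim S_x/E'\le u+\binom u2$, which is the first inequality.

For the second one, suppose first that $B_x$ is constant. Lemma \ref{restriction}, applied to $\cals/\cals_B$, gives $e(\cals/\cals_B)\ge u$. So the primitive sheaf $\cals_B$ has $e(\cals_B)\le u'$, and its rank is $\dim E'$; we conclude by Lemma \ref{bound}.

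Suppose now that $B_x$ is not constant. Then $\rho=e$ and $\dim B=u'\ge1$. Let $\calk'$ be the kernel of $E'\otimes\calo\to B\otimes\calo(1)$. Its fibre at a general $y$ lies in $S(\langle x,y\rangle)\subset S_y$. So $\calk'$ is the saturation of $\cals\cap E'$, and it is primitive. By \eqref{kernel} we have $e(\calk')\le u'$, and equality would make $B$ tight for $\calk'$. Thus $\dim E'\le u'+\rk\calk'\le u'+\binom{u'}2$. This proves \eqref{twoparts}.

Adding up, $\binom e2<p\le\binom{e+1}2-uu'$. Hence $uu'<u+u'$, and $u'\le1$. If $u'=0$, then $\rho=e$ and $B_x=0$, as wanted. If $u'=1$, then $E'\ne0$ by \eqref{twoparts}, so $B\ne0$. This forces $\rho=e$ and $\dim B=1$. If $B_x$ were constant, $\cals_B$ would be a nonzero primitive sheaf whose spaces $I$ all equal $B$, against Lemma \ref{bound}. So $\bigcap_xB_x=0$.
\end{proof}

\subsection{Restriction to linear subspaces}

For a general $i$-plane $\Pi\subset\pn$ with $i\ge1$, define
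\[
J(\Pi)=\bigcap_{L\subset\Pi}I(L),\qquad j_i=\dim J(\Pi),\qquad S(\Pi)=\{v\in S_x\mid\Pi\cdot v=0\}.
\]
By Lemma \ref{restriction}, $S(\Pi)$ does not depend on the general point $x\in\Pi$. Observe that:
\begin{itemize}
\item[$(\dagger)$] if $j_i>0$, then $J(\Pi)$ changes when one of $i+1$ general points spanning $\Pi$ is replaced by a general point of $\pn$.
\end{itemize}
Otherwise, replacing the points one at a time, we would find that $J(\Pi)$ is constant, against Lemma \ref{step2}. In particular the sequence $e=j_1,j_2,\dots$ decreases strictly until it reaches zero.

\begin{lemma}\label{step3}
We have $j_2=e-1$.
\end{lemma}

\begin{proof}
Take a general flag $\Pi_0\subset\dots\subset\Pi_n=\pn$, and let $S(\Pi_0)$ be the fibre of $\cals$ at $\Pi_0$. A general line of $\Pi_i$ joins general points $x\in\Pi_{i-1}$ and $y\in\Pi_i$, and $\Pi_i\cdot S(\Pi_{i-1})=y\cdot S(\Pi_{i-1})\subset I(x,y)$. Therefore
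\begin{equation}\label{flag}
S(\Pi_{i-1})/S(\Pi_i)\simeq\Pi_i\cdot S(\Pi_{i-1})\subset J(\Pi_i).
\end{equation}
As $S(\Pi_n)=0$, we get $p\le\sum_ij_i$.

Assume $j_2\le e-2$. Then $p\le e+\binom{e-1}2=\binom e2+1$, so equality holds. Hence the inclusions \eqref{flag} are equalities, and $j_i=e-i$ for $2\le i<e$. The hypotheses $p>e$ and $(e,p)\ne(3,4)$ give $e\ge4$, so $j_3>0$.

Fix a general line $L=\langle x,y\rangle$. For general planes $\Pi,\Pi'$ through $L$, the space $J(\Pi)\cap J(\Pi')=J(\Pi+\Pi')$ has dimension $e-3$ and varies with $\Pi'$, by $(\dagger)$. So, by Lemma \ref{incidence}, the sum $M(L)=\sum_zJ(\langle x,y,z\rangle)$ is a hyperplane of $I(L)$.

Let $\cals'$ be the saturated subsheaf of $\cals$ with general fibre $S'_x=\sum_zS(\langle x,z\rangle)$. Then $S'_x\supset S(L)$, and equality in \eqref{flag} for $i=2$ gives $y\cdot S'_x=M(L)$. By Lemma \ref{restriction},
\[
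(\cals/\cals')|_L\simeq\big(I(L)/M(L)\big)\otimes\calo_L(-1).
\]
So $\cals/\cals'$ has rank one and degree $-1$, a contradiction.
\end{proof}

\subsection{The alternating forms}

\begin{proof}[End of the proof of Theorem \ref{structure}]
By Lemma \ref{step3}, $I(x,y)$ and $I(z,y)$ meet in dimension $e-1$. By Lemma \ref{incidence} and \eqref{star}, $\dim C_y=e+1$. The sum of the $C_y$ is $D^*$.

Once $P$ and $\pi$ are given, a form $\omega_v$ satisfying \eqref{omega} is unique, because $D$ has codimension at most one. So it is enough to find it for $v$ in a spanning set. The map $v\mapsto\omega_v$ is then linear, and it is injective since $\alpha$ is reduced.

\emph{Suppose that $C_y$ is not constant.} Then $C_x\cap C_y=I(x,y)$, so $\dim D=e+2$ by Lemmas \ref{incidence} and \ref{step2}. Put $P=D$. The rational map $y\mapsto C_y^\perp$ sends a general line $L$ into the line $I(L)^\perp$, and its image spans $P$. By Lemma \ref{lines} it is induced by a linear surjection $\pi\colon V\to P$. For $v\in\langle\cals\rangle$ the form $(z,y)\mapsto\langle\pi z,y\cdot v\rangle$ is alternating, and so it descends to the required $\omega_v$.

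\emph{Suppose that $C_y$ is constant.} Then $\dim D=e+1\ge3$ and $I(x,y)=\psi(x,y)^\perp$, where $\psi(x,y)\in D$ has coprime coordinates of bidegree $(a,a)$. For general $x,y,z$, the space $J(\langle x,y,z\rangle)^\perp$ has basis $\psi(x,y),\psi(x,z)$, and it contains $\psi(x,y+tz)$ and $\psi(y,z)$. The vectors $\psi(y,z)$ span $D$ by Lemma \ref{step2}. Thus $\psi(x,\cdot)$ sends lines into lines and its image spans $D$. By Lemmas \ref{lines} and \ref{bidegree}, $\psi$ is bilinear and alternating.

Fix a general point $x_0$, and let $\phi=\psi(x_0,\cdot)$, a surjection $V\to D$. We can write
\[
\psi(y,z)=\lambda(y,z)\phi(z)-\lambda(z,y)\phi(y)
\]
with $\lambda$ rational. Modulo $\phi(y)$, the linear maps $\psi(y,\cdot)$ and $\phi$ are pointwise proportional, and the latter has rank at least two. So $\lambda(y,z)=\lambda(y)$. The displayed identity now shows that $\lambda$ is a linear form with $\lambda(x_0)=1$. Since $\phi(x_0)=0$, the map $\pi=(\lambda,\phi)\colon V\to P=\kappa\oplus D$ is surjective.

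For general $x$ and $v\in S_x$, the form $(z,y)\mapsto\langle\psi(x,z),y\cdot v\rangle/\lambda(x)$ is alternating and depends on $z$ only through $\pi z$. So it descends to a form $\omega_v$ on $P$. When $\lambda(z)=0$ we have $\psi(x,z)=\lambda(x)\phi(z)$, which gives \eqref{omega}.
\end{proof}

\section{Stability for webs of quadrics}\label{sec:stability}

The Jacobian matrix of $\sigma$ corresponds to the symmetric bilinear map $V\times V\to W^*$ obtained by polarization. The $l$ quadrics of a basis of $U_0$ are algebraically independent forms in $l$ variables, so their Jacobian determinant is nonzero and $\Ts\subset K_{U_0}\otimes\calo$. Therefore $\Ts$ is the kernel of the induced matrix with
\[
E=K_{U_0},\qquad F=U_0^\perp\subset W^*,\qquad\dim F=k-l.
\]
In particular $e(\Ts)\le k-l$ by \eqref{kernel}. This matrix is reduced when $\sigma$ is incompressible. Subspaces $B\subset F$ correspond to subspaces $U=B^\perp$ containing $U_0$, and then $E_B=K_U$. For $l<k$ we put
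\[
\theta=\frac{n+1-k}{k-l},\qquad\text{so that}\qquad\mu(\Ts)\ge-1/\theta.
\]
The three cases in item 3 of Theorem \ref{main} are $r_0-1<\theta$, $r_0-1=\theta$ and $r_0-1>\theta$.

\subsection{Koszul subsheaves}

\begin{lemma}\label{koszul}
Let $m\ge3$, and let the coordinates include $x_1,\dots,x_m$ and $y_{ij}=-y_{ji}$ for $1\le i<j\le m$. Suppose that each quadric of $\sigma$ is a linear combination of the forms $\sum_jy_{ij}x_j$, plus a form not involving $y$. Then $\Ts$ has a subsheaf of degree $2-m$ and slope $-2/(m-1)$.
\end{lemma}

\begin{proof}
The columns of $\nabla\sigma$ indexed by $y$ factor through the Koszul differential $\bigwedge^2\kappa^m\otimes\calo\to\kappa^m\otimes\calo(1)$ of $x_1,\dots,x_m$. Its cokernel has rank $1$ and degree $2$, so its kernel has rank $\binom{m-1}2$ and degree $2-m$.
\end{proof}

In this construction the variables $x$ and $y$ are independent. The next lemma shows that symmetry forces this independence.

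\begin{lemma}\label{symmetry}
Let $B\subset F$, and let $\cals\subset(E/E_B)\otimes\calo$ satisfy the hypotheses of Theorem \ref{structure} for the matrix from $E/E_B$ to $F/B$. Let $\tilde E\subset E$ be the preimage of $\langle\cals\rangle$. Then $\pi(\tilde E)=0$.
\end{lemma}

\begin{proof}
Let $\Omega=\{\omega_v\mid v\in\tilde E\}$, and let $\delta$ be its codimension in $\bigwedge^2P^*$. By Lemma \ref{bound}, $\dim\Omega\ge p+e+1$, so
\begin{equation}\label{delta}
\delta\le\binom{e+1}2-p\le e-1.
\end{equation}
Put $Y=\pi(\tilde E)$ and assume $h=\dim Y\ge1$. By symmetry,
\begin{equation}\label{sym}
\omega_v(w,\pi v')=\omega_{v'}(w,\pi v)\qquad\text{for }v,v'\in\tilde E,\ w\in D.
\end{equation}
Thus $\omega_v$ vanishes on $D\wedge Y$ when $\pi v=0$, and the restriction $\Omega\to(D\wedge Y)^*$ has rank at most $h$. Hence
\begin{equation}\label{DY}
\dim(D\wedge Y)-h\le\delta,\quad\text{and equality implies }(D\wedge Y)^\perp\subset\Omega.
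\end{equation}

If $D+Y=P$, then $D\wedge Y=P\wedge Y$, and the left side of \eqref{DY} is $eh-\binom h2$. This is at least $e$ for $1\le h\le e+2$, against \eqref{delta}. So $\dim D=e+1$ and $Y\subset D$, and \eqref{DY} reads
\begin{equation}\label{DY2}
(e-1)h-\binom h2\le\delta.
\end{equation}
By \eqref{sym}, the trilinear form $\omega_v(\pi v',\pi v'')$ on $\tilde E$ is symmetric in $v,v''$. As it is skew in $v',v''$, it is zero. Thus $\Omega$ vanishes on $\bigwedge^2Y$ and $\binom h2\le\delta$. Adding this to \eqref{DY2} gives $(e-1)h\le2\delta$, so $h\le2$.

If $h=2$, then $\delta=e-1$, and \eqref{DY2} gives $e=2$. But then $p\ge3$, and \eqref{delta} gives $\delta=0$, a contradiction.

If $h=1$, write $Y=\kappa w$. Then $\delta=e-1$ and equality holds in \eqref{DY}, so $\Omega$ contains $(P\wedge Y)^\perp$. The linear forms $\omega_v(w,\cdot)$ therefore make up a space $H\subset P^*$ of dimension $e+1-\delta=2$. For $v\in S_x$ we have $\omega_v(w,\pi x)=0$ by \eqref{omega}. So $\cals$ has a nonzero map to $\ker(H\otimes\calo\to\calo(1))\simeq\calo(-1)$, which is excluded by hypothesis.
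\end{proof}

\subsection{Destabilizing subsheaves}

\begin{proposition}\label{key}
Let $(k,n)$ be as in Theorem \ref{main}, and let $\sigma$ be incompressible with $l<k$. Let $\cals\subset\Ts$ be semistable of rank $p$ and degree $-e$, with $e<k-l$, $p\ge\theta e$ and $p>e$. Then one of the following holds.
\begin{enumerate}[label=\alph*)]
\item There is $U$ with $U_0\subsetneq U\subsetneq W$ such that $\cals\subset\Ts\cap K_U$ and
\[
p\le\rk(\Ts\cap K_U)=\cork U-(k-\dim U)\le(r_0-1)e.
\]
\item We have $l=0$, $p=\theta e$, and $\sigma$ is alternating.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B\subset F$ be a maximal tight subspace for $\cals$. If $\cals_B=\cals$, then $0<\dim B\le e<k-l$, and a) holds with $U=B^\perp$.

Otherwise $\bar\cals=\cals/\cals_B$ is nonzero and primitive, say of rank $\bar p$ and degree $-\bar e$. Its nonzero torsion-free quotients have slope at least $-e/p>-1$. By Lemma \ref{bound},
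\[
\frac{\bar e+1}2\ge\frac{\bar p}{\bar e}\ge\frac pe\ge\theta\ge\frac{n+1-k}k>\frac{k-2}2.
\]
Hence $k-2\le\bar e\le e\le k-l-1$ and $\bar p>\binom{\bar e}2$. If $(\bar e,\bar p)=(3,4)$, these inequalities give $k=4$ and $1<(n-3)/4\le4/3$. So $n=8$, which is excluded.

Thus Theorem \ref{structure} and Lemma \ref{symmetry} apply to $\bar\cals$. Together with Lemma \ref{bound} and \eqref{tightrank} they give
\[
n+1\ge\dim\tilde E+\bar e+2\ge\dim E_B+\bar p+2\bar e+3\ge p+\dim B+2\bar e+3.
\]
Since $n+1-k=\theta(k-l)$, we obtain
\[
2\bar e+3-k+\dim B\le n+1-k-p\le\theta(k-l-e)\le\frac{\bar e+1}2(k-l-e).
\]
If $\bar e=k-1$, this yields $k+1\le k/2$, which is absurd. If $\bar e=k-2$, the left side is at least $k-1$ and the right side is at most $k-1$. So all the inequalities in the last two displays are equalities. We find
\[
l=0,\quad B=0,\quad e=k-2,\quad p=\theta e=\binom{k-1}2,\quad\tilde E=\ker\pi,\quad\dim\tilde E=\binom k2.
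\]
Therefore $V\simeq P\oplus\bigwedge^2P^*$ with $\dim P=k$. The restriction map $W\to D\subset P$ has rank $k$ or $k-1$. In bases where its matrix is $\mathrm{diag}(1,\dots,1,\varepsilon)$, formula \eqref{omega} says that $\sigma$ is alternating.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

If $l=k$, then $F=0$ and $\Ts$ is trivial. If $c_1(\Ts)=0$, the fibres of $\Ts$ are constant and so lie in $K_W$; then $\rk W\le k$ and $l=k$. This proves item 1. Item 2 follows, since $\Ts$ then has negative slope and contains $K_W\otimes\calo\ne0$.

Let now $\sigma$ be incompressible with $l<k$. When $r_0>1$, choose $U$ attaining the maximum in the definition of $r_0$, and set $\calk=\Ts\cap K_U$. This is the kernel of a matrix with $k-\dim U$ rows and $r_0(k-\dim U)$ columns. By \eqref{kernel},
\begin{equation}\label{vertex}
\calk\ne0,\qquad e(\calk)<k-l,\qquad\mu(\calk)\ge1/(1-r_0).
\end{equation}
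We have $\theta>1$, except for $(k,n,l)=(2,3,0)$, where $\theta=1$. So Proposition \ref{key} applies to every semistable subsheaf with $p>\theta e$; the condition $e<k-l$ is automatic because $p\le\theta(k-l)$.

\emph{Assume $r_0-1\le\theta$.} Neither a) nor b) is compatible with $p>\theta e$. Hence all subsheaves of $\Ts$ have slope at most $-1/\theta$. So $\Ts$ is semistable and $e(\Ts)=k-l$, which means that the singular divisor has degree $l$.

If $r_0-1=\theta$, then $\calk$ has the same slope as $\Ts$ and smaller rank, proving ii). If $r_0-1<\theta$ and $\Ts$ is not stable, it has a semistable subsheaf with $p=\theta e$ and $e<k-l$. For $(k,n,l)=(2,3,0)$ this is ruled out by \cite[Theorem 1]{FJV}, recalled in the Introduction. In all other cases $p>e$ and a) fails, so $l=0$ and $\sigma$ is alternating. Conversely, such a web has $\mu(\Ts)=-2/(k-1)$, and $\Ts$ is not stable by Lemma \ref{koszul} with $m=k$. This proves i).

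\emph{Assume $r_0-1>\theta$.} Let $\cals$ be the first step of the Harder--Narasimhan filtration of $\Ts$. By \eqref{vertex}, $p\ge(r_0-1)e$, and so $p>\theta e$. Thus a) holds, with equalities. As $\cals$ is saturated, it equals $\Ts\cap K_U$ for the subspace $U$ given there, and its slope is $1/(1-r_0)$. Its rank is $n+1-k-(\rk U-\dim U)$, which is less than $\rk\Ts$ because $U\supsetneq U_0$. This proves iii). \qed

\medskip

The following consequence was observed in \cite{FJV} for semistable pencils.

\begin{corollary}
Let $(k,n)$ be as in Theorem \ref{main}. If $W$ is GIT-(semi)stable for the action of $\mathrm{SL}(V)$ on the Grassmannian, then $\Ts$ is (semi)stable.
\end{corollary}

\begin{proof}
Let $U\subset W$ have dimension $j\ge1$ and rank $r\le n$. Give weight $n+1-r$ to the $r$ variables of $U$ and weight $-r$ to the others. Every nonzero Pl\"ucker coordinate of $W$ has weight at least $2(j(n+1)-kr)$. By the Hilbert--Mumford criterion $kr\ge j(n+1)$, strictly in the stable case. So $\sigma$ is incompressible, $l=0$ and $kr_0\le n+1$, again strictly in the stable case. An alternating web is not GIT-stable, as one sees by giving weight $\binom k2$ to $x$ and $-k$ to $y$.
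\end{proof}

\section{Webs for which the criterion fails}\label{sec:examples}

\subsection{A series of examples}

\begin{proposition}\label{series}
Let $3\le m\le k$ and $M=n+1-\binom m2$. Assume
\[
M\ge m,\qquad M+m\ge k+2,\qquad k(m-1)<2(n+1)\le k(m+1).
\]
Then there is an incompressible $k$-web in $\pn$, without singular divisor and with $kr_0<n+1$, such that $\Ts$ is not stable. If $2(n+1)<k(m+1)$, then $\Ts$ is unstable.
\end{proposition}

\begin{proof}
Take coordinates $x_1,\dots,x_M$ and $y_{ij}=-y_{ji}$ for $1\le i<j\le m$, and put $y_{ij}=0$ for $j>m$. On $W=\kappa^k$ choose linear forms $\phi_1,\dots,\phi_m,\lambda_1,\dots,\lambda_M$, any $k$ of which are independent. Consider the quadrics
\[
q_w=\sum_{i,j\le m}\phi_i(w)y_{ij}x_j+\frac12\sum_{j\le M}\lambda_j(w)x_j^2,\qquad w\in W.
\]
The point $(x,y)$ lies in the kernel of $q_w$ if and only if $w$ is killed by the forms
\begin{equation}\label{forms}
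x_j\phi_i-x_i\phi_j\quad(i,j\le m),\qquad x_j\lambda_j+\sum_iy_{ij}\phi_i\quad(j\le M).
\end{equation}
Write $x'=(x_1,\dots,x_m)$ and $\phi=(\phi_1,\dots,\phi_m)$.

\emph{The singular divisor.} We show that the Jacobian matrix drops rank in codimension at least two on $\{y=0\}$. This implies that the quadrics form a $k$-web without singular divisor. We may assume that at most one coordinate $x_j$ vanishes. If $w\ne0$ is killed by \eqref{forms}, it is killed by $M-1$ of the $\lambda_j$. So $\phi(w)\ne0$, and $x'$ is proportional to $\phi(w)$.

If no $x_j$ vanishes, $w$ is killed by all the $\lambda_j$. If $x_j=0$ with $j\le m$, it is killed by $\phi_j$ and by the $\lambda_i$ with $i\ne j$. In both cases $w$, and so $x'$, lies in a fixed subspace of dimension at most $k-M\le m-2$. If $x_j=0$ with $j>m$, then $x'$ lies in a fixed subspace of dimension at most $m-1$. Each case has codimension at least two.

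\emph{The coranks.} Let $0\ne U\subset W$, $B=U^\perp$ and $\Phi=\langle\phi_1,\dots,\phi_m\rangle$. Put $b=\dim B$ and $c=\dim(B\cap\Phi)$. The point $(x,y)$ is in $K_U$ when all the forms \eqref{forms} lie in $B$. The solutions with $x=0$ form a space of dimension $\binom c2$.
\begin{itemize}
\item Let $c\le m-2$. For $x'\ne0$ the first group of forms spans a hyperplane of $\Phi$, so $x'=0$ on $K_U$. Next, $x_j\ne0$ requires $\lambda_j\in B$, which holds for at most $b$ indices. So $\cork U\le\binom c2+b\le b(m-1)/2$.
\item Let $c\ge m-1$ and $B+\Phi\ne W^*$. Then $x_j\ne0$ requires $\lambda_j\in B+\Phi$, which holds for at most $b-c$ indices. So $\cork U\le\binom c2+b-c\le b(m-1)/2$.
\item Otherwise $b=k-1$ and $U=\kappa w$ with $\phi(w)\ne0$. The Hessian of $q_w$ has zero $yy$-block and an $xy$-block of rank $m-1$. So $\rk U\ge2(m-1)>(n+1)/k$.
\end{itemize}
Taking $b=0$ shows that the web is incompressible. For $b>0$ we get $\cork U<b(n+1)/k$ in every case, that is, $kr_0<n+1$.

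\emph{The subsheaf.} Lemma \ref{koszul} gives a subsheaf of degree $2-m>-k$ and slope $-2/(m-1)$. This slope is at least $\mu(\Ts)=-k/(n+1-k)$, with equality only if $2(n+1)=k(m+1)$.
\end{proof}

\subsection{Two sporadic examples}

\begin{example}\label{ex34}
In $\mathbb P^4$ take $\sigma=(x_1y_2,\ x_2y_1,\ x_1y_1+x_2y_2+z^2)$. The singular members are parametrized by a line and a conic. They have corank at most $2$, except $x_1y_2$ and $x_2y_1$, which have corank $3$. So $\nabla\sigma$ drops rank in dimension at most two, and there is no singular divisor. Every pencil of the net has rank at least $4$, hence $3r_0=9/2<5$. But $\mu(\Ts)=-3/2$, and the vector field $\sum_i(x_i\partial_{x_i}-y_i\partial_{y_i})$ gives $\calo(-1)\subset\Ts$. So $\Ts$ is unstable.
\end{example}

\begin{example}\label{ex48}
In $\mathbb P^8$ take the four quadrics $tz_{ij}-x_iy_j$, with $i,j\in\{1,2\}$. Subspaces of $W$ of dimension $1,2,3,4$ have rank at least $4,6,8,9$ respectively. So $\sigma$ is incompressible and $4r_0\le20/3<9$.

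The columns of $\nabla\sigma$ indexed by $z$ have rank $4$ where $t\ne0$. At a general point of $\{t=0\}$, the eight columns indexed by $x,y,z$ have rank $3$, and the remaining column $(z_{ij})$ raises the rank to $4$. Thus there is no singular divisor and $\mu(\Ts)=-4/5$. On the other hand, the kernel of these eight columns has rank $4$ and degree at least $-3$. So $\Ts$ is unstable.
\end{example}

\subsection{Proof of Theorem \ref{sharp}}

The pair $(3,5)$ satisfies $n+1=\binom{k+1}2$, so ii) implies i) by Theorem \ref{main}. For the converse, the pairs $(3,4)$ and $(4,8)$ are covered by Examples \ref{ex34} and \ref{ex48}. If $n+1=\binom{k+1}2$, then $k\ge3$, and Proposition \ref{series} applies with $m=M=k$.

Finally let $2(n+1)\le k^2$, which forces $k\ge4$. Put
\[
m=\max\big(3,\ \min(k-1,\lfloor2(n+1)/k\rfloor)\big).
\]
Then $k(m-1)<2(n+1)\le k(m+1)$, with equality only if $2(n+1)=k^2$. If $m=3$, then $M=n-2\ge k-1\ge3$. If $m\ge4$, then $n+1\ge km/2$, so $M\ge m(k-m+1)/2\ge\max(m,k-m+2)$. In both cases Proposition \ref{series} applies. \qed

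\section{Sequences of arbitrary degree}\label{sec:degree}

The destabilizing sheaf $\Ts\cap K_U$ of Theorem \ref{main} is obtained by adding linear forms to $\sigma$. A statement of this kind holds much more generally if forms of any degree may be added. We use the theorem of Bogomolov--McQuillan and Campana--P\u aun \cite[Theorem 1.1]{CP}: a foliation on a complex projective manifold whose tangent sheaf has positive minimal slope has algebraic leaves.

\begin{proposition}
Let $\kappa=\mathbb C$, and let $\sigma=(f_1,\dots,f_k)$ be algebraically independent forms with $\sum\deg f_i\le n+1$. If $\Ts=\ker\nabla\sigma$ is unstable, then its maximal destabilizing subsheaf is $\calt_\tau$ for an algebraically independent sequence of forms $\tau$ containing $\sigma$.
\end{proposition}

\begin{proof}
The hypothesis gives $\mu(\Ts)\ge-1$, so the maximal destabilizing subsheaf $\cals$ has slope $\mu>-1$. Let $p$ be its rank. Local sections of $\Ts(1)$ are homogeneous vector fields killing the $f_i$, so $\Ts(1)$ is a subsheaf of $\mathrm T\pn$ closed under the Lie bracket. The induced $\calo$-linear map $\bigwedge^2(\cals(1))\to(\Ts/\cals)(1)$ vanishes by Miyaoka's slope argument, since $2\mu+2>\mu+1$. The saturation of $\cals(1)$ in $\mathrm T\pn$ is therefore a foliation of positive minimal slope, and it has $n-p$ algebraically independent rational first integrals.

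Write one of them as $g/h$, with $g,h$ coprime forms. On $\cals$ we have $h\nabla g=g\nabla h$, so $\nabla g|_\cals$ and $\nabla h|_\cals$ factor through a map $\cals\to\calo(-1)$. This map is zero because $\mu>-1$. Hence the forms killed by $\cals$ generate an algebra of transcendence degree at least $n+1-p$. Complete $\sigma$ to a sequence $\tau$ of $n+1-p$ such forms that are algebraically independent. Then $\cals$ is a saturated subsheaf of $\calt_\tau$ of full rank, so the two coincide.
\end{proof}

\begin{thebibliography}{JMN}

\bibitem[At]{At} M. D. Atkinson, \emph{Primitive spaces of matrices of bounded rank II}, J. Austral. Math. Soc. Ser. A \textbf{34} (1983), 306--315.

\bibitem[AL]{AL} M. D. Atkinson and S. Lloyd, \emph{Primitive spaces of matrices of bounded rank}, J. Austral. Math. Soc. Ser. A \textbf{30} (1981), 473--482.

\bibitem[BS]{BS} G. Bohnhorst and H. Spindler, \emph{The stability of certain vector bundles on $\pn$}, in: Complex algebraic varieties (Bayreuth, 1990), Lecture Notes in Math. 1507, Springer, 1992, 39--50.

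\bibitem[CP]{CP} F. Campana and M. P\u aun, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{129} (2019), 1--49.

\bibitem[CHS]{CHS} I. Coskun, J. Huizenga and G. Smith, \emph{Stability and cohomology of kernel bundles on $\pn$}, arXiv:2204.10247.

\bibitem[Dr]{Dr} J.-M. Dr\'ezet, \emph{Fibr\'es exceptionnels et vari\'et\'es de modules de faisceaux semi-stables sur $\mathbb P_2(\mathbb C)$}, J. Reine Angew. Math. \textbf{380} (1987), 14--58.

\bibitem[EH]{EH} D. Eisenbud and J. Harris, \emph{Vector spaces of matrices of low rank}, Adv. Math. \textbf{70} (1988), 135--155.

\bibitem[FJV]{FJV} D. Faenzi, M. Jardim and J. Vall\`es, \emph{Logarithmic sheaves of complete intersections}, with an appendix by A. Muniz, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{26} (2025), 1703--1763; arXiv:2106.14453.

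\bibitem[FM]{FM} D. Faenzi and S. Marchesi, \emph{On stability of logarithmic tangent sheaves: symmetric and generic determinants}, Int. Math. Res. Not. (2022); arXiv:2101.06946.

\bibitem[JMN]{JMN} M. Jardim, F. Monteiro and A. Nasrollah Nejad, \emph{The Bourbaki degree of the syzygy module of $2\times4$ matrices}, arXiv:2604.04252.

\bibitem[Mo]{Mo} F. Monteiro, \emph{Bourbaki degree of pairs of projective surfaces}, arXiv:2511.00372.

\bibitem[dSP]{dSP} C. de Seguins Pazzis, \emph{Local linear dependence seen through duality II}, arXiv:1306.5722.

\end{thebibliography}

\end{document}
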